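\documentclass[11pt]{article}
\usepackage[margin=2cm,right=3cm,left=3cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Bin}{Bin}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{Short Proofs for the \texorpdfstring{$k$}{k}-Secretary Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textit{$k$-secretary problem}, an algorithm sees $n$ items in random order, decides on each one immediately, and tries to collect $k$ items of large total value. The algorithm \textsc{single-ref} of Albers and Ladewig takes the $r$-th best item of an initial sample as a threshold and accepts the first $k$ later items above it. Their main theorem gives its exact competitive ratio for all parameters.

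We give a short proof of this theorem. It rests on one symmetry: permuting the items above the threshold changes neither the threshold nor the positions at which the algorithm accepts. If $M$ items lie above the threshold, it follows directly that the competitive ratio is the expectation of $\min\{k,M-r+1\}/\max\{k,M\}$. We also recover the explicit acceptance probabilities and their limits, without binomial summation identities or antiderivatives.

The same symmetry applies to the algorithm \textsc{optimistic}. We show that, for every $k$, it accepts the $k$-th best item with exactly the success probability of the classical secretary rule. Albers and Ladewig proved this for $k=2$ and suggested that a similar property might hold in general.
\end{abstract}

\section{Introduction}

The \textit{secretary problem} asks for the best of $n$ items that are revealed in random order, where each item must be taken or lost when it appears. The classical rule of Lindley \cite{Lindley} and Dynkin \cite{Dynkin} observes a sample and then takes the first item that beats the whole sample. With a sample of about $n/e$ items, its success probability tends to $1/e$.

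The \textit{$k$-secretary problem} allows $k$ choices and measures their expected total value against that of the $k$ best items. A natural extension of the classical rule keeps a single threshold, but lowers it to the $r$-th best sample item. This is the algorithm \textsc{single-ref} of Albers and Ladewig \cite{AL}. The subject of this paper is a simpler proof of its exact competitive ratio.

\subsection{Previous Work}

Kleinberg \cite{Kleinberg} showed that the best competitive ratio for $k$ choices is $1-\Theta(1/\sqrt{k})$. Babaioff et al.\ \cite{BIKK} gave two algorithms, \textsc{virtual} and \textsc{optimistic}, with ratio at least $1/e$ for every $k$. As noted in \cite{AL}, their article omits the proof for \textsc{optimistic}. Stronger algorithms with many more parameters come from linear programming \cite{BJS,CCJ}.

Albers and Ladewig \cite{AL} determined the ratio of \textsc{single-ref} exactly. With optimized parameters, it is about $0.41$ for $k=2$ and exceeds $0.75$ for $k=100$. Their proof establishes monotonicity of the acceptance probabilities by an injection and applies Chebyshev's sum inequality. It then treats the $r$ best items by summing over positions and ranks, relates the next $k-r$ items to them by two bijections, and rearranges the resulting double sums. The limit $n\to\infty$ is obtained by comparison with integrals. A separate bijection with five cases handles \textsc{optimistic} for $k=2$. Recently, Garbea, Patel, and Pountourakis \cite{GPP} gave an integral formula for \textsc{single-ref} with $r=k$, taking the theorem of \cite{AL} as their starting point. We are not aware of a second proof of that theorem.

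Analyzing a threshold through the number of items above it is an established idea. It underlies work on static prices for known distributions \cite{CDL,AM}. Closest to our argument, Qiao and Zhang \cite{QZ} use the expectation of a quotient of the form $\min\{\cdot\}/\max\{\cdot\}$ to analyze their memory-bounded $k$-secretary algorithm, and they estimate it for large $k$. The quotient in Theorem~\ref{thm:main} has the same form.

\subsection{Our Contribution}

We condition on the entire input except for the order of the items above the threshold. This fixes the positions at which \textsc{single-ref} accepts, and each of them holds a uniformly random item above the threshold. The main theorem of \cite{AL} then follows by averaging (Theorem~\ref{thm:main}). We obtain it for all $n$ and all parameters, including tightness. Its proof consists of Lemma~\ref{lem:sym}, Lemma~\ref{lem:all}, and a telescoping sum. It needs neither monotonicity nor a division of the items into classes.

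We also reprove the two formulas with which \cite{AL} evaluates the theorem. The exact one takes a single count (Lemma~\ref{lem:exact}), and the asymptotic one follows from the same symmetry (Lemma~\ref{lem:limit}).

Finally, we apply the symmetry to \textsc{optimistic}. Theorem~\ref{thm:opt} extends an identity of \cite{AL} from $k=2$ to all $k$. It yields short proofs of the $1/e$ bound of \cite{BIKK} and of the ratio $0.4168$ for $k=2$ from \cite{AL}. No result of the cited papers is used in our proofs.

\section{Preliminaries}

The items $v_1>\dots>v_n\ge 0$ arrive in uniformly random order, and $\pos(v)$ is the position of item $v$. We write $\ALG$ for the total value accepted by an algorithm and set $\OPT=v_1+\dots+v_k$. For given $n$, the \textit{competitive ratio} is the infimum of $\E{\ALG}/\OPT$ over all item sets.

\subsection{Notation}

We use $[k]=\{1,\dots,k\}$ and the falling factorial $\ff{a}{b}=a(a-1)\cdots(a-b+1)$. The indicator of an event $A$ is $\ind{A}$, and $0/0$ is read as $0$. As in \cite{AL}, we fix $t$ with $k<t\le n-k$. The first $t-1$ items form the \textit{sample}, and $s_r$ is the $r$-th best of them.

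\subsection{Random Permutations}

Fix $r\in[k]$. Call an item \textit{high} if it is better than $s_r$, and let $M=M_r$ be the number of high items in the whole input. The high items are thus $v_1,\dots,v_M$, and $s_r=v_{M+1}$. Exactly $r-1$ of them lie in the sample, and the other
\[
N:=M-r+1
\]
come after it. The \textit{pattern} of an input sequence is obtained by replacing every high item with a star. It determines $M$ and $N$.

\begin{lemma}\label{lem:sym}
Given the pattern, the item at any starred position is uniformly distributed on $\{v_1,\dots,v_M\}$.
\end{lemma}
\begin{proof}
After any permutation of $v_1,\dots,v_M$ among their positions, the sample still contains $v_{M+1}$ and exactly $r-1$ better items. So $s_r$ and the pattern are unchanged. Hence the input sequences with a given pattern are precisely the $M!$ ways of filling its stars, and these are equally likely.
\end{proof}

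\section{Algorithms}

Both algorithms reject the sample and stop after $k$ accepted items.
\begin{description}
\item[\textnormal{\textsc{single-ref} \cite{AL}}] has a parameter $r\in[k]$, the reference rank. After the sample, it accepts every item better than $s_r$.
\item[\textnormal{\textsc{optimistic} \cite{BIKK}}] uses a rising threshold. While it holds $j-1$ items, it accepts the next item better than $s_{k-j+1}$.
\end{description}
For the algorithm under discussion, $p_i^{(j)}$ is the probability that $v_i$ is the $j$-th accepted item, and $p_i=\sum_{j=1}^k p_i^{(j)}$. These probabilities do not depend on the numerical values of the items.

For $k=1$, both algorithms are the classical rule. It accepts $v_1$ at position $i\ge t$ exactly when the best of the first $i-1$ items is in the sample. Its success probability is therefore
\begin{equation}\label{eq:classical}
\sigma(n,t):=\frac1n\sum_{i=t}^n\frac{t-1}{i-1}\,.
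\end{equation}
With $c=(t-1)/n$, this is at least $c\ln(1/c)$, and it tends to $c\ln(1/c)$ if $c$ is fixed and $n\to\infty$.

\section{Analysis of SINGLE-REF}

\subsection{Acceptance Probabilities}

One formula covers all items.

\begin{lemma}\label{lem:all}
For $i\in[n]$ and $j\in[k]$, we have
\[
p_i^{(j)}=\E{\frac{\ind{M\ge i,\ N\ge j}}{M}}.
\]
\end{lemma}
\begin{proof}
A $j$-th item is accepted if and only if $N\ge j$, and it is then the item at the $j$-th star after the sample. Given the pattern, it is uniform on $\{v_1,\dots,v_M\}$ by Lemma~\ref{lem:sym}.
\end{proof}

In particular, $p_i^{(j)}$ depends on $i$ and $j$ only through $\max\{i,\,r+j-1\}$. This contains both identities proved by bijections in \cite[Lemmas 4.3 and 4.4]{AL}. The next lemma is \cite[Lemma 4.2]{AL}. It is needed for evaluating the main theorem, but not for proving it.

\begin{lemma}\label{lem:exact}
Let $d\in[r]$ and $0\le j<k$. Then
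\[
p_d^{(j+1)}=\frac{\ff{(r+j-1)}{j}\;\ff{(t-1)}{r}}{n}\sum_{i=t+j}^n\binom{i-t}{j}\frac{1}{\ff{(i-1)}{r+j}}\,.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:all} we may take $d=1$. If $v_1$ is at position $i\ge t$, it is the $(j+1)$-th accepted item exactly when $j$ high items occur between the sample and position $i$. Thus
\begin{equation}\label{eq:position}
p_1^{(j+1)}=\frac1n\sum_{i=t}^n\Pr{s_r\text{ is the $(r+j)$-th best of the first $i-1$ items}\mid \pos(v_1)=i}.
\end{equation}
Terms with $i<t+j$ vanish. For the others, list the positions of the $r+j$ best of the first $i-1$ items, from best to worst. All $\ff{(i-1)}{r+j}$ lists are equally likely. The event in \eqref{eq:position} says that the last entry and exactly $r-1$ other entries lie in the sample. The number of such lists is
\[
\binom{r+j-1}{j}\,\ff{(t-1)}{r}\,\ff{(i-t)}{j}=\ff{(r+j-1)}{j}\,\ff{(t-1)}{r}\binom{i-t}{j}. \qedhere
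\]
\end{proof}

\subsection{Competitive Ratio}

The second expression below is the main theorem of Albers and Ladewig \cite[Theorem 4.5]{AL}.

\begin{theorem}\label{thm:main}
For all $1\le r\le k<t\le n-k$, the competitive ratio of \textsc{single-ref} equals
\[
\E{\frac{\min\{k,N\}}{\max\{k,M\}}}=\frac1k\sum_{j=1}^k\gamma_j\,p_1^{(j)},
\qquad\text{where }\
\gamma_j=\begin{cases} r+2(j-1)&\text{if } j\le k-r+1,\\ k&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
Given the pattern, the algorithm accepts at $a:=\min\{k,N\}$ fixed starred positions. By Lemma~\ref{lem:sym},
\[
\E{\ALG}=\E{a\cdot\frac{v_1+\dots+v_M}{M}}\ \ge\ \E{\frac{a}{\max\{k,M\}}}\cdot\OPT .
\]
The inequality holds for $M\le k$ because the values decrease, and for $M>k$ because they are non-negative. It becomes an equality for $v_1=\dots=v_k=1$ and $v_{k+1}=\dots=v_n=0$, and distinct values can be chosen arbitrarily close to these. This proves the first expression.

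For the second, note that $\gamma_j$ is the increment of $j\cdot\min\{k,\,j+r-1\}$ from $j-1$ to $j$. Hence $\gamma_1+\dots+\gamma_a=a\min\{k,\,a+r-1\}=a\min\{k,M\}$, and
\[
\frac{a}{\max\{k,M\}}=\frac{a\min\{k,M\}}{kM}=\frac1k\sum_{j=1}^k\gamma_j\,\frac{\ind{N\ge j}}{M}\,.
\]
Now take expectations and apply Lemma~\ref{lem:all} with $i=1$.
\end{proof}

\subsection{Asymptotic Setting}

Let $t-1=cn$ for a constant $c\in(0,1)$, and let $n\to\infty$. A prescribed set of $b$ items among $v_1,\dots,v_m$ is in the sample, with the other $m-b$ outside, with probability
\begin{equation}\label{eq:coins}
\frac{\ff{(t-1)}{b}\;\ff{(n-t+1)}{m-b}}{\ff{n}{m}}\ \longrightarrow\ c^b(1-c)^{m-b}
\end{equation}
for fixed $m$. In the limit, the top items therefore enter the sample independently with probability~$c$. We write $\Bin(m,c)$ for a binomial random variable.

\begin{lemma}\label{lem:limit}
Uniformly in $k$, $r\in[k]$, and $0\le j<k$,
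\[
p_1^{(j+1)}=o(1)+\begin{cases}
\displaystyle c\Big(\ln\frac1c-\sum_{\ell=1}^j\frac{(1-c)^\ell}{\ell}\Big)&\text{if } r=1,\\[12pt]
\displaystyle \frac{c}{r-1}\,\Pr{\Bin(r+j-1,c)\le r-2}&\text{if } r\ge2.
\end{cases}
\]
\end{lemma}
\begin{proof}
First fix $r$ and $j$, and put $m=r+j$. By Lemma~\ref{lem:all}, $p_1^{(j+1)}=\E{\ind{M\ge m}/M}$, which does not depend on $k$.

Let $r\ge2$. Given the pattern, $v_1$ is in the sample with probability $(r-1)/M$, by Lemma~\ref{lem:sym}. Moreover, $M\ge m$ means that at most $r-1$ of $v_1,\dots,v_m$ are in the sample. So
\[
(r-1)\,p_1^{(j+1)}=\Pr{\text{the sample contains $v_1$ and at most $r-2$ of $v_2,\dots,v_m$}},
\]
and \eqref{eq:coins} gives the limit.

Let $r=1$. Then $p_1^{(j+1)}=\sum_{\ell>j}\Pr{M=\ell}/\ell$, and $\Pr{M=\ell}\to c(1-c)^\ell$ by \eqref{eq:coins}. The terms with $\ell>L$ sum to at most $1/L$, so we may take the limit term by term. The claim follows from $\sum_{\ell\ge1}(1-c)^\ell/\ell=\ln(1/c)$.

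For uniformity, observe that $p_1^{(j+1)}$ and its limit both lie in $[0,1/m]$. Thus the error is at most $\varepsilon$ whenever $r+j\ge1/\varepsilon$, and only finitely many pairs $(r,j)$ remain.
\end{proof}

These limits coincide with the lower bounds of \cite[Lemma 4.6]{AL}. For $r\ge2$, that lemma writes the binomial probability through its complement, as $1-c^{r-1}\sum_{\ell=0}^j\binom{j+r-1}{\ell+r-1}(1-c)^{j-\ell}c^\ell$. For $r=1$, it has $\sum_{\ell=1}^j(-1)^\ell\binom j\ell(c^\ell-1)/\ell$ in place of our finite sum. The two sums agree, since both vanish at $c=1$ and have derivative $((1-c)^j-1)/c$.

The numerical ratios of \cite{AL} are therefore values of the same function. For example, $k=2$ and $r=1$ give $2c\ln(1/c)-\frac32c(1-c)$, which is $0.4119\ldots$ at $c=0.2545$.

\section{Analysis of OPTIMISTIC}

\subsection{Acceptance Probability of \texorpdfstring{$v_k$}{vk}}

The case $k=2$ of the following identity is \cite[Lemma 5.1]{AL}. The last step of our proof is the observation with which Babaioff et al.\ \cite{BIKK} analyze \textsc{virtual}.

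\begin{theorem}\label{thm:opt}
For every $k$, \textsc{optimistic} satisfies $p_1\ge\dots\ge p_k=\sigma(n,t)$. In particular, its competitive ratio is at least $c\ln(1/c)$, where $c=(t-1)/n$.
\end{theorem}
\begin{proof}
Fix $j\in[k]$, and define high items and the pattern with respect to $r=k-j+1$. Let $A_j$ be the event that at least $j$ items are accepted. The first $j$ choices use the thresholds $s_k,\dots,s_r$. These are visible in the pattern, and every high item beats all of them. The pattern therefore determines whether $A_j$ occurs and, if so, the position of the $j$-th accepted item, which is a star. Lemma~\ref{lem:sym} gives
\begin{equation}\label{eq:opt}
p_i^{(j)}=\E{\frac{\ind{A_j,\ M_r\ge i}}{M_r}},
\end{equation}
which is non-increasing in $i$.

If $M_r\ge k$, at least $j$ high items come after the sample. The algorithm rejects none of them while it holds fewer than $j$ items, so $A_j$ occurs. Hence $p_k^{(j)}=\E{\ind{M_r\ge k}/M_r}$. By Lemma~\ref{lem:all}, this is the probability that \textsc{single-ref} with reference rank $r$ accepts $v_1$ as its $j$-th item. Applying \eqref{eq:position} with $j-1$ in place of $j$ and summing, we obtain
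\[
p_k=\frac1n\sum_{i=t}^n\sum_{r=1}^k\Pr{s_r\text{ is the $k$-th best of the first $i-1$ items}\mid\pos(v_1)=i}.
\]
The events in the inner sum are disjoint, and their union says that the $k$-th best of the first $i-1$ items lies in the sample. This has probability $(t-1)/(i-1)$, so $p_k=\sigma(n,t)$ by \eqref{eq:classical}. Finally, $\E{\ALG}\ge p_k\OPT$.
\end{proof}

\subsection{Competitive Ratio for \texorpdfstring{$k=2$}{k=2}}

We can now also recover \cite[Theorem 5.4]{AL}.

\begin{theorem}
For $k=2$ and $t-1=cn$ with constant $c\in(0,1)$, the competitive ratio of \textsc{optimistic} tends to
\[
c\ln\frac1c+\frac12\Big(c(1-c)-c^2\ln\frac1c\Big).
\]
At $c=0.3521$, this is $0.4168\ldots$
\end{theorem}
\begin{proof}
Since $p_1\ge p_2$, we have $\E{\ALG}\ge p_1v_1+p_2v_2\ge\frac12(p_1+p_2)\OPT$. Values close to $1,1,0,\dots,0$ show that this is tight. By Theorem~\ref{thm:opt}, it remains to compute $p_1-p_2$.

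As $A_1$ implies $M_2\ge2$, Equation~\eqref{eq:opt} gives $p_1^{(1)}=p_2^{(1)}$ and $p_1-p_2=\Pr{A_2,\ M_1=1}$. This is the probability that $v_2$ is in the sample and $v_1$ is the second accepted item.

Condition on $v_2$ being in the sample, which has probability $c$. Then $v_1$ is accepted exactly when it is outside the sample, which has probability $(n-t+1)/(n-1)$. It is accepted first exactly when the classical rule, with a sample of $t-2$ items, succeeds on the sequence with $v_2$ deleted. Therefore
\[
p_1-p_2=c\Big(\frac{n-t+1}{n-1}-\sigma(n-1,t-1)\Big)\ \longrightarrow\ c(1-c)-c^2\ln\frac1c\,. \qedhere
\]
\end{proof}

\section{Conclusion and Future Work}

The exact analysis of \textsc{single-ref} reduces to one random variable, the number of items above the threshold. The same reduction determines the probability that \textsc{optimistic} accepts $v_k$. We have not determined the exact ratio of \textsc{optimistic} for $k\ge3$. By \eqref{eq:opt}, what is missing is the probability of $A_j$ given $M_{k-j+1}=m$ for $m<k$.

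\end{document}
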